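\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Finite Determinacy of Poisson Structures\\ over a Symplectic Leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify smooth Poisson structures near a compact symplectic leaf whose
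linear holonomy has a sufficiently connected set of contracting elements, in
the sense of Bieri--Neumann--Strebel. The germ is determined by a finite jet
and the class of a Casimir $2$-cocycle. Under a similar condition in degree
two, a finite jet alone determines it, so formal linearizability implies
smooth linearizability. Both conditions are open in the linear holonomy. An
example shows that connectedness cannot be replaced by the vanishing of the
cohomology which governs deformations of the holonomy.
\end{abstract}

\section{Introduction}

This paper concerns the smooth classification of Poisson structures near a
compact symplectic leaf with infinite fundamental group and unbounded holonomy.

Let $B$ be a compact leaf of a Poisson structure $\Pi$, and let $\g$ be its
transverse Lie algebra \cite{We}. If $B$ is a point and $\g$ is semisimple of
compact type, then $\Pi$ is linearizable by Conn's theorem \cite{Co}. For
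leaves of positive dimension Vorobjev \cite{Vo1} constructed a linear model
$\Pi^{(1)}$, and Davis and Wade \cite{DW} found nonlinearizable examples with
the same $\g$. Vorobjev \cite{Vo2} then showed that for such $\g$ the only
obstruction is the class of a $2$-cocycle with values in Casimir functions;
see also \cite{Br}. Crainic and M\u{a}rcu\c{t} \cite{CM1} proved
linearizability when the Poisson homotopy bundle of $B$ is compact and has no
second cohomology. Further results are in \cite{Ma2,CM2}.

The theorems of \cite{Co,Vo2,CM1,Ma2} rest on averaging over a compact group,
and the linear holonomy in them is bounded. A formal linearization theorem
holds without compactness \cite{Ma1}. It leaves open when the formal
classification is the true one. For a single diffeomorphism there is a
classical answer which involves no compactness: a contraction is determined by
a finite jet \cite{St}. Our aim is a theorem of this kind for a leaf.

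Put $G=\pi_1(B)$. If the linear Poisson holonomy \cite{GG,Fe} contains a
contraction, then $\g$ is nilpotent, and the holonomy induces a representation
$\rho$ of $G$ on the graded normal space. Call $g\in G$ \emph{contracting} if
$\|\rho(g)\|<1$. One contracting element is not enough. We use two conditions,
stated precisely in Definition~\ref{def:C}.
\begin{itemize}
\item[(C1)] There is $\gamma\in G$ which is joined to $\gamma s$, for every
generator $s$, by a path of contracting elements in the Cayley graph.
\item[(C2)] The identity of the chain complex of the universal cover of $B$ is
homotopic to a map whose matrices in degrees $1$ and $2$ involve only
contracting elements.
\end{itemize}
Let $\C_k$ be the local system of germs of transverse Casimir functions which
vanish to order greater than $k$.

\begin{claim}[Classification Theorem]
Under {\rm(C1)}, for all large $k$ the Poisson germs with the same $k$-jet as
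$\Pi$ along $B$ are classified, up to equivalences tangent to the identity to
order $k$, by $H^2(B;\C_k)$.
\end{claim}

\begin{claim}[Finite Determinacy Theorem]
Under {\rm(C1)} and {\rm(C2)}, the germ of $\Pi$ is determined by a finite jet.
In particular, it is smoothly linearizable if it is formally linearizable.
\end{claim}

Both conditions depend only on the first jet of $\Pi$, and both are open in
$\rho$. If $\rho$ is a bounded representation times $e^{-\chi}$, where
$\chi\in H^1(B;\R)$, then (C1) holds whenever $\chi$ lies in the
Bieri--Neumann--Strebel invariant $\Sigma^1(G)$ \cite{BNS}. If $\chi$ is the
class of a closed $1$-form without zeros, then \emph{any} representation
satisfies both conditions after multiplication by $e^{-t\chi}$ with $t$ large.
In codimension one the results take the following form.

\begin{claim}
Let $B$ be coorientable of codimension one. If $\rho=e^{-\chi}$ with
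$\chi\in\Sigma^1(G)$, then $\Pi^{(1)}$ is finitely determined if and only if the
second Novikov Betti number of $\chi$ is zero. If $\chi$ is the class of a closed
$1$-form without zeros and $|t|$ is large, then every Poisson structure with
$\rho=e^{-t\chi}$ is linearizable at $B$.
\end{claim}

The invariant $\Sigma^1(G)$ is not symmetric under $\chi\mapsto-\chi$, and this
asymmetry is visible in Poisson geometry. Example~\ref{ex:main} gives a leaf
and a class $\chi$ such that the Classification Theorem holds for $e^{\chi}$
and fails for $e^{-\chi}$. In the second case the holonomy is infinitesimally
rigid, yet it has a nontrivial deformation with the same Taylor series.

We do not obtain a criterion for arbitrary leaves: (C1) and (C2) are
sufficient conditions. The coupling formalism and the Casimir cocycle are
those of \cite{Vo1,Vo2}. Lemma~\ref{lem:fix} extends Sternberg's argument to
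systems of equations. Condition (C2) and the geometric series which goes with
it are modelled on \cite{BR,Si}; see also \cite{FGS}. The example uses the
convergence of iterated commutators, due to Zassenhaus and applied to
diffeomorphisms in \cite{Gh}.

Section~2 contains the facts on coupling and on contractions that we need.
In Section~3 we compare the holonomies of two structures, glue local
equivalences, and study the remaining cocycle. The main results and the
examples are in Section~4.

\section{Poisson coupling and holonomy}

\subsection{Preliminaries}
Let $E\to B$ be a vector bundle over a compact connected manifold. All objects
on $E$ are smooth germs along the zero section $B$. By \emph{geometric data}
$D=(\Upsilon,\Gamma,F)$ we mean a vertical bivector field vanishing on $B$, an
Ehresmann connection for which $B$ is horizontal, and a $2$-form on $B$ with
values in functions on $E$, such that
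\begin{equation}\label{eq:str}
[\Upsilon,\Upsilon]=0,\quad L_{\hor u}\Upsilon=0,\quad \partial^\Gamma F=0,\quad
\Curv^\Gamma(u,v)=X_{F(u,v)}.
\end{equation}
Here $X_f=\Upsilon^\sharp df$, the operator $\partial^\Gamma$ is the covariant
exterior derivative, and $\Curv^\Gamma(u,v)=\hor[u,v]-[\hor u,\hor v]$.

A tubular neighborhood carries a Poisson germ along a compact leaf $(B,\omega)$
to the normal bundle $E$. Such germs correspond bijectively to geometric data
with $F|_B=\omega$ \cite[Propositions 2.4 and 3.1]{Vo2}. The correspondence is
pointwise algebraic, so it respects $k$-jets along $B$. The linear model
$\Pi^{(1)}$ is obtained by truncating the data at first order.

Let $k\ge1$. A function or tensor is \emph{$k$-flat} if its Taylor series in
the fibre variables starts in degree at least $k+1$. A fibrewise diffeomorphism
$\psi$ covering $\id_B$ is $k$-flat if $\psi-\id$ is. For a $1$-form $Q$ on $B$
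with values in functions on $E$, the \emph{gauge transform} $D^Q$ has the same
$\Upsilon$, and its horizontal lifts and $2$-form are
\[
\hor u+X_{Q(u)},\qquad F-\partial^\Gamma Q-\tfrac12\{Q\wedge Q\},
\]
where $\tfrac12\{Q\wedge Q\}(u,v)=\{Q(u),Q(v)\}$. It satisfies \eqref{eq:str},
and $(D^Q)^{Q'}=D^{Q+Q'}$.

\begin{definition}
Data $D$ and $D'$ are \emph{$k$-equivalent} if $\psi^*D'=D^Q$ for some $k$-flat
$\psi$ and $Q$.
\end{definition}

Such data have the same $k$-jet. By \cite[Theorem 3.4]{Vo2}, the Poisson germs
of $D$ and $D^Q$ are isomorphic through the flow of a horizontal vector field
which vanishes to the same order as $Q$. So $k$-equivalent Poisson germs are
isomorphic by a diffeomorphism tangent to the identity to order $k$ along $B$.

If two sets of data share $\Upsilon$ and $\Gamma$, then by \eqref{eq:str} their
$2$-forms differ by a \emph{Casimir $2$-cocycle}: a $\partial^\Gamma$-closed
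form $C$ with values in Casimir functions of $\Upsilon$. Conversely, every such
$C$ defines data $D+C=(\Upsilon,\Gamma,F+C)$.

\subsection{Parallel transport}
Fix $b\in B$. Put $V=E_b$ and $G=\pi_1(B,b)$, and let $\Upsilon_b$ be the
restriction of $\Upsilon$ to $V$. Parallel transport $h_c$ along a path $c$ is a
Poisson germ between fibres. We compose paths so that $h_{cd}=h_ch_d$.

A smooth family $g(u)$ of automorphisms of the germ $(V,\Upsilon_b)$ is called
\emph{$k$-Hamiltonian} if
\[
\partial g/\partial u^a=Dg\cdot X_{H_a}
\]
for smooth families of $k$-flat functions $H_a$. The Hamiltonians obey
\begin{equation}\label{eq:prod}
H^{fg}=H^f\circ g+H^g,\qquad H^{g^{-1}}=-H^g\circ g^{-1}.
\end{equation}
Let $\Inn_k$ be the set of endpoints of $k$-Hamiltonian paths starting at the
identity. It is a normal subgroup of the automorphism group, and its elements
are $k$-flat.

\begin{lemma}\label{lem:chart}
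Let $c_u$ be a smooth family of paths from $b$ to $u$, where $u$ ranges over a
ball $U\subset B$.

{\rm(a)} In the \emph{path chart} $(u,x)\mapsto h_{c_u}(x)$, the bivector field
$\Upsilon$ equals $\Upsilon_b$, and the horizontal lifts are
$\partial_a+X_{q_a}$ for some functions $q_a$.

{\rm(b)} For homotopic loops, $h_{c_0}=h_{c_1}i$, where $i$ is the time-one map
of a Hamiltonian isotopy.

{\rm(c)} If $D'$ has the same $k$-jet as $D$ and $\Upsilon'_b=\Upsilon_b$, then
the corresponding objects for $D'$ can be chosen so that $q'_a-q_a$ is $k$-flat
and $i'^{-1}i\in\Inn_k$.
\end{lemma}

\begin{proof}
Pull the data back to $U\times[0,1]$ by $(u,t)\mapsto c_u(t)$ and trivialize by
transport in $t$. The lifts become $\partial_t$ and $\partial_a+Y_a$, with
$Y_a=0$ at $t=0$. The curvature equation reads
$\partial_tY_a=X_{F(\partial_a,\partial_t)}$. This gives (a), with
$q_a=\int_0^1F(\partial_a,\partial_t)\,dt$.

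For a homotopy of loops $c_\tau$, the same computation shows that
$i^\tau=h_{c_\tau}^{-1}h_{c_0}$ is the flow of $X_q$. This gives (b). The $k$-jet
of $q$ depends only on the $k$-jet of the data. By \eqref{eq:prod}, the path
$(i'^\tau)^{-1}i^\tau$ has Hamiltonian $(q-q')\circ i^\tau$, which proves (c).
\end{proof}

Hamiltonian flows fix Casimir functions. Hence $G$ acts on the space $\C_k$ of
$k$-flat Casimir germs on $V$ by $f\cdot g=f\circ h_g$. In a path chart,
$\partial^\Gamma$ acts on Casimir-valued forms as the de Rham differential in $u$.
The radial homotopy gives a Poincar\'e lemma, so the sheaves of $k$-flat
Casimir-valued forms are a fine resolution of the local system $\C_k$. Their
complex of sections therefore computes $H^*(B;\C_k)$.

\subsection{Contracting automorphisms}
Suppose that $(V,\Upsilon_b)$ has an automorphism $h$ with
\begin{equation}\label{eq:thM}
\|Dh(0)\|<\theta<1,\qquad \|Dh(0)^{-1}\|<M,\qquad M^2\theta^{k+1}<1.
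\end{equation}
Then every $k$-flat $h$-invariant bivector field $\Theta$ is zero, since near $0$
\begin{equation}\label{eq:van}
|\Theta(x)|\le M^{2j}|\Theta(h^jx)|\le \mathrm{const}\cdot(M^2\theta^{k+1})^j .
\end{equation}

\begin{lemma}\label{lem:Z}
In suitable coordinates, $\Upsilon_b$ is invariant under a vector field
$Z=\sum a_ix_i\partial_{x_i}$ with $\log(1/\theta)<a_i<\log M$. In particular,
$\Upsilon_b$ is polynomial in these coordinates.
\end{lemma}

\begin{proof}
By Sternberg's theorem \cite{St}, $h$ is smoothly conjugate to a polynomial map
containing only resonant monomials. Let the numbers $e^{-a_i}$ be the moduli of
the eigenvalues of $Dh(0)$, and let $\delta_\sigma$ be the flow of $-Z$. Then $h$
commutes with $\delta_\sigma$. On finite jets of bivector fields,
$(\delta_1^{-1}h)^*$ has eigenvalues of modulus one, while $\delta_1^*$ is
diagonal with positive eigenvalues. So a jet fixed by $h$ is fixed by
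$\delta_\sigma$. Thus $L_Z\Upsilon_b$ has zero Taylor series. It is
$h$-invariant, hence zero by \eqref{eq:van}.
\end{proof}

\begin{lemma}\label{lem:dil}
Assume \eqref{eq:thM}.

{\rm(a)} A $k$-flat automorphism $g$ lies in $\Inn_k$ if and only if
$g^*Z-Z=X_K$ for a $k$-flat function $K$.

{\rm(b)} A $k$-Hamiltonian family $g(u)\in\Inn_k$, over any parameter manifold,
extends to a $k$-Hamiltonian family $g^\tau(u)$, $\tau\in[0,1]$, with $g^0=\id$
and $g^1=g$.
\end{lemma}

\begin{proof}
Let $g^\tau$ be a $k$-Hamiltonian path from $\id$ to $g$, with Hamiltonian
$H^\tau$. The Poisson vector field $Z^\tau=(g^\tau)^*Z$ satisfies
$\partial_\tau Z^\tau=[X_{H^\tau},Z^\tau]=-X_{Z^\tau H^\tau}$. Hence
\begin{equation}\label{eq:K}
g^*Z-Z=X_K,\qquad K=-\int_0^1Z^\tau H^\tau\,d\tau .
\end{equation}
For a family as in (b), we can choose such paths smoothly in $u$ locally, by
going first to $g(u_0)$ and then along a ray. A partition of unity then gives a
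function $K$ which is smooth in $u$.

Conversely, suppose that $K$ is given, and put
$g_\sigma=\delta_\sigma^{-1}g\delta_\sigma$ for $\sigma\ge0$. This family has
Hamiltonian $K\circ\delta_\sigma$ in the direction $\sigma$ and
$H_a\circ\delta_\sigma$ in the direction $u^a$. Since
$(k+1)\min a_i>\max a_i$, these functions and $g_\sigma-\id$ decay exponentially
as $\sigma\to\infty$, together with all their derivatives. The substitution
$\sigma=(1-\tau)/\tau$ therefore gives a family which is smooth at $\tau=0$.
\end{proof}

\subsection{A fixed point lemma}
Let $S$ be a finite set. For each $s\in S$ fix elements $s_1,\dots,s_m\in S$,
where $m=m(s)\le L$, and germs of diffeomorphisms $i_s,c_{s,1},\dots,c_{s,m}$ of
$(V,0)$. Assume that $i_s$ is $k$-flat and that
\begin{equation}\label{eq:const}
\|Dc_{s,l}(0)\|<\theta<1,\qquad \|Dc_{s,l}(0)^{-1}\|<M,\qquad
LM^2\theta^{k+1}\le\tfrac12 .
\end{equation}

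\begin{lemma}\label{lem:fix}
The system
\begin{equation}\label{eq:sys}
g_s=i_s\,(c_{s,1}^{-1}g_{s_1}c_{s,1})\cdots(c_{s,m}^{-1}g_{s_m}c_{s,m}),
\qquad s\in S,
\end{equation}
has exactly one solution in $k$-flat germs. If the $c_{s,l}$ are automorphisms of
$\Upsilon_b$ and all $i_s\in\Inn_k$, then all $g_s\in\Inn_k$.
\end{lemma}

\begin{proof}
Denote the right side by $P(g)_s$. Let $\|g\|_r$ be the supremum of
$\|D^r(g_s-\id)\|$ over $s$ and over the closed ball $B_\varepsilon\subset V$.
Let $\mathcal B$ be the set of $k$-flat tuples, smooth on $B_\varepsilon$, with
$\|g\|_{k+1}\le R$. We take $R$ large and then $\varepsilon$ small. For
$g\in\mathcal B$ and $r\le k$ we have $\|g\|_r\le R\varepsilon^{k+1-r}$. Each
factor $c^{-1}gc$ is defined on a ball larger than $B_\varepsilon$ by a fixed
ratio, and it moves points by $O(\varepsilon^2)$. So $P(g)$ is defined on
$B_\varepsilon$.

For $r\ge2$, the derivative $D^rP(g)_s$ is affine in the derivatives $D^rg$. Each
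of its at most $L$ leading terms has the form $A\cdot D^rg(A',\dots,A')$. Here
$A$ and $A'$ differ by $O(\varepsilon)$ from $Dc(0)^{-1}$ and $Dc(0)$. Hence, for
$\varepsilon$ small independently of $r$,
\begin{equation}\label{eq:tame}
\|P(g)\|_r\le LM\theta^r\|g\|_r+\Phi_r,
\end{equation}
where $\Phi_r$ is bounded in terms of the norms $\|g\|_j$ with $j<r$. For $r=k+1$
the remaining terms differ by $O(\varepsilon)$ from their values at $g=\id$, so
$\Phi_{k+1}\le\|i\|_{k+1}+O(\varepsilon)$. It follows that
$P(\mathcal B)\subset\mathcal B$. By induction on $r$, the iterates $P^j(\id)$ are
bounded in every $C^r$ norm.

Put $d(g,\tilde g)=\max_s\sup_x|g_s(x)-\tilde g_s(x)|/|x|^{k+1}$. Changing one
factor at a time gives
$d(Pg,P\tilde g)\le LM\theta^{k+1}d(g,\tilde g)\le\frac12d(g,\tilde g)$. So
$P^j(\id)$ converges uniformly, and hence in $C^\infty$, to a solution. Any two
solutions lie in a common set $\mathcal B$, so they coincide.

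For the last assertion, choose $k$-Hamiltonian paths $i_s^\tau$ from $\id$ to
$i_s$, with Hamiltonians $f_s^\tau$. Let $P_\tau$ be the corresponding operators
and put $g_j^\tau=P_\tau^j(\id)$. The preceding bounds are uniform in $\tau$. By
\eqref{eq:prod}, $g_j^\tau$ is a $k$-Hamiltonian path from the identity, and its
Hamiltonians satisfy
\[
H_{j+1,s}=f_s\circ a_0+\sum_{l=1}^m H_{j,s_l}\circ a_l .
\]
Here $a_0$ is the product of the $m$ conjugates, and $a_l$ is $c_{s,l}$ composed
with the conjugates to the right of the $l$-th one. These maps are bounded in
every $C^r$ norm, uniformly in $j$ and $\tau$, and $\|Da_l\|\le\theta$ for
$l\ge1$. The argument used for \eqref{eq:tame} now bounds the $H_{j,s}$ in every
$C^r$ norm.

By \eqref{eq:K}, $(g_{j,s}^1)^*Z-Z=X_{K_{j,s}}$, where the $k$-flat functions
$K_{j,s}$ are bounded in every $C^r$ norm on a fixed ball. A subsequence
converges, and we get $g_s^*Z-Z=X_{K_s}$. Lemma~\ref{lem:dil}(a), with any of the
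$c_{s,l}$ as $h$, completes the proof.
\end{proof}

\section{Poisson equivalence}

\subsection{Contraction conditions}
The linear part of $\Upsilon_b$ makes $V^*$ into the Lie algebra $\g$. A Lie
algebra having an automorphism with all eigenvalues inside the unit circle is
nilpotent, because brackets multiply eigenvalues. From now on $\g$ is nilpotent.
Filter $V$ by the annihilators of the lower central series of $\g$. Automorphisms
preserve this filtration, and Hamiltonian flows act trivially on $\gr V$. By
Lemma~\ref{lem:chart}(b), the maps $Dh_c(0)$ define a representation
\[
\rho:G\to GL(\gr V).
\]
It is induced by the linear Poisson holonomy, so it depends only on the first jet
of the Poisson structure.

Fix a triangulation of $B$. The real chain complex $C_*$ of the universal cover
consists of free right $\R[G]$-modules. We take as bases a choice of lifts of the
simplices.

\begin{definition}\label{def:C}
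Given a norm on $\gr V$, an element $g$ is \emph{contracting} if $\|\rho(g)\|<1$.

Condition (C1) holds if, for some norm, there are a finite symmetric generating
set $S\subset G$ and an element $\gamma$ with the following property. For each
$s\in S$ there are $s_1,\dots,s_m\in S$ such that
\begin{equation}\label{eq:rel}
\gamma s=s_m\cdots s_1\gamma,\qquad s_l\cdots s_1\gamma\ \text{ is contracting for }
0\le l\le m .
\end{equation}

Condition (C2) holds if, for some norm, there is an $\R[G]$-linear chain map
$T:C_*\to C_*$, chain homotopic to the identity, whose matrix entries in degrees
$1$ and $2$ are linear combinations of contracting elements.
\end{definition}

Each condition involves finitely many strict inequalities, so it is open in $\rho$.

\textbf{Lifting the norm.} Identify $V$ with $\gr V$ by a splitting. Conjugation
by a rescaling of the summands makes finitely many filtered maps, and their
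inverses, as close as we like to their graded parts. So finitely many strict norm
inequalities on $\gr V$ also hold on $V$, for a suitable norm.

Assume (C1). Let $L\ge1$ bound the lengths $m$. Let $\theta<1$ and $M$ be strict
upper bounds for the norms of the operators $\rho(s_l\cdots s_1\gamma)$ and of
their inverses, respectively. In Sections 3.2 and 3.3 we fix $k\ge1$ with
\begin{equation}\label{eq:k}
LM^2\theta^{k+1}\le\tfrac12 .
\end{equation}

\subsection{Sufficient criteria}

\begin{proposition}\label{prop:hol}
Let $D'$ have the same $k$-jet as $D$. After pulling $D'$ back by a $k$-flat
fibrewise diffeomorphism, we have $\Upsilon'_b=\Upsilon_b$ and
\begin{equation}\label{eq:hol}
h_\ell'^{-1}h_\ell\in\Inn_k\quad\text{for every loop $\ell$ at $b$}.
\end{equation}
\end{proposition}

\begin{proof}
Represent $\gamma$ and the elements of $S$ by loops. Lemma~\ref{lem:fix} gives a
$k$-flat solution of
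$\psi_0=(h_\gamma'^{-1}h_\gamma)(h_\gamma^{-1}\psi_0h_\gamma)$, that is, of
$h'_\gamma\psi_0=\psi_0h_\gamma$. The bivector field
$\psi_0^*\Upsilon'_b-\Upsilon_b$ is $k$-flat and $h_\gamma$-invariant. It vanishes
by \eqref{eq:van}. Extend $\psi_0$ over $B$ with a cutoff function, and pull $D'$
back. Now $\Upsilon'_b=\Upsilon_b$ and $h'_\gamma=h_\gamma$.

Put $g_s=h_s'^{-1}h_s$. This is a $k$-flat automorphism of $\Upsilon_b$. For a
fixed $s$, put $W_l=h_{s_l}\cdots h_{s_1}h_\gamma$, and define $W'_l$ in the same
way. By \eqref{eq:rel} and Lemma~\ref{lem:chart},
\[
h_\gamma h_s=W_m\,i,\qquad h_\gamma h'_s=W'_m\,i',\qquad i'^{-1}i\in\Inn_k .
\]
Moreover $W'_0=W_0$ and
$W_l'^{-1}W_l=(W_{l-1}'^{-1}W_{l-1})(W_{l-1}^{-1}g_{s_l}W_{l-1})$. Therefore
\[
g_s=i'^{-1}W_m'^{-1}W_m\,i
=(i'^{-1}i)\,(c_1^{-1}g_{s_1}c_1)\cdots(c_m^{-1}g_{s_m}c_m),
\qquad c_l=W_{l-1}\,i .
\]
The graded part of $Dc_l(0)$ is $\rho(s_{l-1}\cdots s_1\gamma)$. After lifting the
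norm we obtain \eqref{eq:const}, and Lemma~\ref{lem:fix} gives $g_s\in\Inn_k$.

Any loop is homotopic to a word in $S$. The same identities then express
$h_\ell'^{-1}h_\ell$ as a product of conjugates of elements of $\Inn_k$.
\end{proof}

\textbf{Gluing local equivalences.} Let $D$ and $D'$ have the same $k$-jet and
satisfy the conclusions of Proposition~\ref{prop:hol}. Call a $k$-flat fibrewise
diffeomorphism $\psi$ over an open subset of $B$ \emph{admissible} if
\begin{itemize}
\item[(i)] $\psi^*\Upsilon'=\Upsilon$, and $\psi^*\Gamma'$ has horizontal lifts
$\hor u+X_{Q(u)}$ for a $k$-flat $Q$;
\item[(ii)] $h_c'^{-1}\psi_uh_c\in\Inn_k$ for paths $c$ from $b$ to $u$.
\end{itemize}
Condition (i) is local, since the forms $Q$ can be combined by a partition of
unity. By \eqref{eq:hol}, condition (ii) does not depend on the path $c$. In the
next lemma $B$ may have a boundary and $F$ may be degenerate.

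\begin{lemma}\label{lem:glue}
An admissible map defined near a compact, possibly empty, set $K\subset B$ agrees
near $K$ with an admissible map defined over all of $B$.
\end{lemma}

\begin{proof}
In path charts over a ball $U$, the map $\psi$ becomes the family
$g(u)=h_{c_u}'^{-1}\psi_uh_{c_u}$. We have
\[
g^*(\partial_a+X_{q'_a})=\partial_a-(Dg)^{-1}\partial_ag+X_{q'_a\circ g},
\]
and $q'_a\circ g-q_a$ is $k$-flat. So $\psi$ is admissible exactly when $g$ is a
$k$-Hamiltonian family in $\Inn_k$.

Let $\psi$ be defined over an open set $O\supset K$. Choose a function
$\tau:B\to[0,1]$, supported in $O$ and equal to $1$ near $K$. With $g^\tau$ from
Lemma~\ref{lem:dil}(b), the family $g^{\tau(u)}(u)$ on $O\cap U$ extends by the
identity to a $k$-Hamiltonian family on $U$. It agrees with $g$ near $K$. This
extends $\psi$ to a neighborhood of $K\cup K'$, for any compact $K'\subset U$.
Finitely many such steps cover $B$.
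\end{proof}

\begin{corollary}\label{cor:exist}
Data $D'$ with the same $k$-jet as $D$ are $k$-equivalent to $D+C$ for a $k$-flat
Casimir $2$-cocycle $C$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:hol}, and take a global admissible $\psi$ with its form
$Q$. Then $(\psi^*D')^{-Q}$ has the same $k$-jet, bivector field and connection
as $D$.
\end{proof}

\subsection{Cohomological obstructions}

\begin{proposition}\label{prop:uniq}
Let $C$ be a $k$-flat Casimir $2$-cocycle. Then $D+C$ is $k$-equivalent to $D$ if
and only if $[C]=0$ in $H^2(B;\C_k)$.
\end{proposition}

\begin{proof}
If $C=\partial^\Gamma K$ with $K$ Casimir-valued and $k$-flat, then $D+C=D^{-K}$.

Conversely, let $\psi^*(D+C)=D^Q$. Transport for $D^Q$ differs from transport for
$D$ by a $k$-flat Hamiltonian flow. Hence
$\psi_b^{-1}h_\gamma\psi_b=h_\gamma i$ with $i\in\Inn_k$. Thus $g=\psi_b^{-1}$
solves $g=i^{-1}h_\gamma^{-1}gh_\gamma$, and Lemma~\ref{lem:fix} gives
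$\psi_b\in\Inn_k$. Along any path from $b$, condition (i) makes
$h_c^{-1}\psi h_c$ a $k$-Hamiltonian family. So $\psi$ is admissible for the pair
$(D,D)$. In particular, it fixes Casimir functions.

Let $\tilde D$ be the pull-back of $D$ to $B\times[0,1]$. By
Lemma~\ref{lem:glue} there is an admissible $\tilde\psi$ which equals $\id$ near
$B\times0$ and $\psi$ near $B\times1$. Choose its form $\tilde Q$ to be $0$ and $Q$
there, respectively. Then
$\tilde\psi^*\tilde D=\tilde D^{\tilde Q}+\tilde C$ for a $k$-flat Casimir cocycle
$\tilde C$. Its restrictions to the two ends are $0$ and $-C$. Homotopy invariance
of cohomology with local coefficients gives $[C]=0$.
\end{proof}

\begin{proposition}\label{prop:van}
Under {\rm(C2)}, $H^2(B;\C_k)=0$ for all $k$ larger than a constant depending only
on $B$ and $\rho$.
\end{proposition}

\begin{proof}
We use the complex $\operatorname{Hom}_{\R[G]}(C_*,\C_k)$, with differential $d$.
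Choose a germ $h_g$ for each of the finitely many $g$ which occur in $d$ and $T$.
Lift the norm so that $\|Dh_g(0)\|<\theta_1<1$ for the elements occurring in $T$ in
degrees $1$ and $2$. Let $N$ be the sum of the absolute values of their
coefficients, and take $k$ with $N\theta_1^{k+1}\le\frac12$.

For small $\varepsilon$, the operator $y\mapsto yT$ preserves $k$-flat Casimir
cochains on $B_\varepsilon$ in these degrees. Write $\|y\|_r=\sup\|D^ry\|$. Then
\[
\|yT\|_r\le N\theta_1^r\|y\|_r+A_r\max_{j<r}\|y\|_j ,
\]
and for $r=k+1$ the last term is $O(\varepsilon)\|y\|_{k+1}$. By induction on $r$,
we get $\|yT^j\|_r=O((3/4)^j)$ for every $r$.

Let $z$ be a $2$-cocycle. The chain homotopy gives $z-zT=dw$ as germs. Choose
$\varepsilon$ so that $z$ and $w$ are Casimir cochains on $B_\varepsilon$. The
identity $(dy)T=d(yT)$ for $1$-cochains rests on finitely many equalities in $G$.
By Lemma~\ref{lem:chart}(b), each of them is realized by a Hamiltonian isotopy. So
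there is $\varepsilon'<\varepsilon$ such that this identity holds on
$B_{\varepsilon'}$ for \emph{all} Casimir cochains $y$ on $B_\varepsilon$. We may
assume that $z-zT=dw$ holds there too. The germs occurring in $T$ map
$B_{\varepsilon'}$ into itself, so by induction
\[
z-zT^j=d(w+wT+\dots+wT^{j-1})\quad\text{on }B_{\varepsilon'} .
\]
Letting $j\to\infty$ shows that $z$ is a coboundary.
\end{proof}

\section{Linearizability and normal forms}

\subsection{Main results}
Let $B$ be a compact leaf of a smooth Poisson structure $\Pi$, with nilpotent
transverse Lie algebra and geometric data $D$. We say that $\Pi$ is \emph{finitely
determined} at $B$ if, for some $k$, every Poisson germ with the same $k$-jet along
$B$ is isomorphic to $\Pi$ by a diffeomorphism which is the identity on $B$.

\begin{theorem}\label{thm:class}
Assume {\rm(C1)}, and let $k$ satisfy \eqref{eq:k}. Then the transverse Poisson
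structure is polynomial in suitable coordinates. The map $[C]\mapsto D+C$ is a
bijection from $H^2(B;\C_k)$ onto the set of $k$-equivalence classes of Poisson
germs having the same $k$-jet as $\Pi$ along $B$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{lem:Z} with $h=h_\gamma$. The map is well defined
and injective by Proposition~\ref{prop:uniq}, applied with $D+C$ in place of $D$. It
is onto by Corollary~\ref{cor:exist}.
\end{proof}

\begin{theorem}\label{thm:det}
Assume {\rm(C1)} and {\rm(C2)}. Then $\Pi$ is finitely determined at $B$, with an
order $k$ depending only on $B$ and $\rho$. In particular, $\Pi$ is smoothly
linearizable at $B$ if and only if it is linearizable up to order $k$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:class} with Proposition~\ref{prop:van}. For the last
assertion apply the first one to $\Pi^{(1)}$, which has the same $\rho$.
\end{proof}

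Let $A_B$ be the restriction to $B$ of the cotangent Lie algebroid. M\u{a}rcu\c{t}
\cite[Theorem 1.1]{Ma1} proved the following. If
\begin{equation}\label{eq:Ma}
H^2(A_B;S^jE^*)=0\quad\text{for all } j\ge2,
\end{equation}
then any two Poisson structures with this first jet have the same Taylor series along
$B$ after a diffeomorphism which is the identity on $B$. Hence we obtain:

\begin{corollary}\label{cor:lin}
Under {\rm(C1)}, {\rm(C2)} and \eqref{eq:Ma}, $\Pi$ is smoothly linearizable at $B$.
\end{corollary}

\subsection{Leaves satisfying the conditions}
Consider the Cayley graph of $G$ with edges from $g$ to $sg$. A nonzero homomorphism
$\chi:G\to\R$ belongs to $\Sigma^1(G)$ if the subgraph spanned by $\{\chi\ge0\}$ is
connected. This is the invariant of \cite{BNS}, up to the usual choice of sign.

\begin{proposition}\label{prop:ex}
{\rm(a)} If $\chi\in\Sigma^1(G)$, there is a finite set $J\subset\{\chi>0\}$ such that
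{\rm(C1)} holds for every $\rho$ for which $J$ consists of contracting elements.

{\rm(b)} If $\chi$ is the class of a closed $1$-form without zeros, the same is true
for {\rm(C1)} and {\rm(C2)} together.
\end{proposition}

\begin{proof}
(a) Right translations are automorphisms of the graph. So $\{\chi\ge\chi(g_0)\}$ is
connected for every $g_0$. Take $g_0$ with $\chi(g_0)>0$, and take $\gamma$ so that
$\gamma$ and all $\gamma s$ lie in this set. Join them by paths inside the set, and let
$J$ consist of the vertices of these paths.

(b) Let $\alpha$ be the form, and let $v$ be a vector field with $\alpha(v)=1$. On the
universal cover, the time-$t$ flow of $v$ adds $t$ to a primitive of $\alpha$. The
superlevel and sublevel sets of the primitive are thus deformation retracts of the
cover. They are connected, so $\pm\chi\in\Sigma^1(G)$ \cite{BNS,FGS}.

A simplicial approximation of the time-$t$ map, on a subdivision of $B$, lifts to a map
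at a distance from the flow bounded independently of $t$. Composed with the subdivision
operator, it gives a chain map $T$ homotopic to the identity. For large $t$ of the
appropriate sign, the entries of $T$ involve only elements with $\chi>0$. Add these
elements to $J$.
\end{proof}

Part (a) gives (C1) when $\rho$ is $e^{-\chi}$ times a bounded representation and
$\chi\in\Sigma^1(G)$. This covers every $\chi$ which is nonzero on the center of $G$. By
Delzant's theorem \cite{De}, it also covers every nonzero class on a compact K\"ahler
leaf which is not pulled back by a holomorphic map to a curve.

Part (b) applies to every leaf which fibres over a circle. Let $\g$ be any positively
graded Lie algebra, with grading operator $A$ on $\g^*$. Let $\rho_0$ be any action of
$G$ on $\g^*$ by graded automorphisms. Then Theorem~\ref{thm:det} applies to all Poisson
structures with transverse algebra $\g$ and $\rho=\rho_0e^{-t\chi A}$, once $t$ is large.

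\subsection{Leaves of codimension one}
Let $B$ be coorientable of codimension one, with $\rho=e^{-\chi}$. The group
$\Lambda=\rho(G)$ is free abelian. The Novikov Betti number $b_2(\chi)$ is the dimension
of the second homology of $C_*$ with coefficients in the fraction field of $\R[\Lambda]$.

\begin{theorem}\label{thm:one}
{\rm(a)} Let $\chi\in\Sigma^1(G)$. Then $\Pi^{(1)}$ is finitely determined at $B$ if and
only if $b_2(\chi)=0$.

{\rm(b)} Let $\chi$ be the class of a closed $1$-form without zeros. There is $t_0$ such
that every Poisson structure having $B$ as a coorientable leaf of codimension one, with
$\rho=e^{-t\chi}$ and $|t|\ge t_0$, is smoothly linearizable at $B$.
\end{theorem}

\begin{proof}
(a) For the linear model, $\C_k$ is the space of all $k$-flat germs on $\R$, and $G$ acts
through $\Lambda$ by dilations. Suppose that $b_2(\chi)=0$. Clearing denominators in a
contracting homotopy in degree $2$, we find a nonzero $\Delta\in\R[\Lambda]$ which
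annihilates $H^2(B;\C_k)$ for every $k$. After dividing by the term with the largest
dilation, we may write $\Delta=1-\sum a_\lambda\lambda$ with all $\lambda<1$. For large $k$
the geometric series inverts $\Delta$ on $\C_k$. Since $\R[\Lambda]$ is commutative,
$\Delta$ is then invertible on cohomology. So $H^2(B;\C_k)=0$, and
Theorem~\ref{thm:class} applies.

Suppose that $b_2(\chi)>0$. Ranks of matrices can only drop under specialization, so
$H^2(B;S^jE^*)\ne0$ for every $j$. Take $j\ge2$ and a non-exact cocycle $\eta$ with these
coefficients. Adding $\eta$ to the coupling form $F^{(1)}$ changes neither the foliation
nor the $(j-1)$-jet.

Suppose that $\varphi$ is an isomorphism from $\Pi^{(1)}$ to the new structure, equal to
the identity on $B$. The germ it induces on a transversal commutes with a linear
contraction, so it is linear: $x\mapsto\mu x$. Hence $\varphi=m_\mu\varphi_1$, where
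$m_\mu$ is fibrewise multiplication by $\mu$ and $\varphi_1$ moves points only within
their local leaves. Short geodesics in $B$, lifted horizontally, give a leafwise homotopy
from $\varphi_1$ to the identity. So $m_\mu^*(F^{(1)}+\eta)-F^{(1)}$ is leafwise exact.
Its Taylor term of degree $j$ is $\mu^j\eta$, which is a contradiction. As $j$ is
arbitrary, $\Pi^{(1)}$ is not finitely determined.

(b) Replacing $\chi$ by $-\chi$, we may assume $t>0$. Conditions (C1) and (C2) hold by
Proposition~\ref{prop:ex}(b). The map $T$ constructed there induces the identity on
$H^p(B;S^jE^*)$. For $p=1,2$ and all $j\ge1$, it has norm less than $1$ on cochains once
$t$ is large. So these groups vanish. The extension $E^*\to A_B\to TB$ gives an exact
sequence
\[
H^2(B;S^jE^*)\to H^2(A_B;S^jE^*)\to H^1(B;S^{j-1}E^*).
\]
Thus \eqref{eq:Ma} holds, and Corollary~\ref{cor:lin} applies.
\end{proof}

For instance, let $B$ be the blow-up of $T^4$ at a point. Every $\chi\ne0$ lies in
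$\Sigma^1(G)$, and $b_2(\chi)=1$. So the Casimir cocycle cannot be omitted from
Theorem~\ref{thm:class}. The next example shows that (C1) cannot be weakened to the
existence of a contraction, even when the holonomy is infinitesimally rigid.

\begin{example}\label{ex:main}
Let
\[
G=\langle a,b,t\mid t^{-1}at=[a,b],\ \ t^{-1}bt=[a,[a,b]]\rangle .
\]
By Gompf's theorem \cite{Go}, $G$ is the fundamental group of a closed symplectic
manifold $(B,\omega)$. An action of $G$ by germs of diffeomorphisms of $(\R^3,0)$ defines,
by suspension, a flat connection $\Gamma$ and Poisson data $(0,\Gamma,\omega)$. Consider
the two linear actions $\rho_\pm$ in which $a$ and $b$ act trivially and $t$ acts as
multiplication by $2^{\pm1}$.

For $\rho_+$, take $\gamma=t^{-2}$. For $s=a^{\pm1},b^{\pm1}$, the relations give
$\gamma s=w(a,b)\gamma$ for a word $w$ in $a$ and $b$. Also $\gamma$ commutes with
$t^{\pm1}$. Hence (C1) holds, and Theorem~\ref{thm:class} applies.

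For $\rho_-$, the element $t$ is a contraction. Let $\mathcal M$ be the module of smooth
germs, or of formal series, of vector fields vanishing to second order at $0$. The
relations force any $1$-cocycle with values in $\mathcal M$ to vanish on $a$ and $b$. The
operator $t-1$ is invertible on $\mathcal M$ by the geometric series. So
$H^1(G;\mathcal M)=0$.

Nevertheless $\rho_-$ has a nontrivial deformation with the same Taylor series. Choose
independent $X,Y\in\mathfrak{so}(3)$ and define, with group commutators,
\[
A_0(z)=e^{zX},\quad B_0(z)=e^{zY},\qquad
A_{j+1}=[A_j,B_j],\quad B_{j+1}=[A_j,[A_j,B_j]] .
\]
The commutator map vanishes to second order at $(I,I)$. So on a small complex disc
$|z|\le z_0$ the matrices $A_j-I$ and $B_j-I$ are $O(2^{-2^j})$. By Cauchy's estimates the
same holds for their derivatives on a smaller disc. Their leading Taylor coefficients obey
the recursion $(X,Y)\mapsto([X,Y],[X,[X,Y]])$, which preserves independence in
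$\mathfrak{so}(3)$. Hence no $A_j$ is constant.

Let $\beta$ be a nonzero bump function supported in $(\frac12,1)$, with values in
$[0,z_0/2]$. For $2^{-j-1}\le|x|\le2^{-j}$ put
\[
h_a(x)=A_j(\beta(2^j|x|))\,x,\qquad h_b(x)=B_j(\beta(2^j|x|))\,x,\qquad h_t(x)=x/2 .
\]
The maps $h_a$ and $h_b$ extend smoothly to $0$, where they are infinitely tangent to the
identity. They preserve $|x|$, so the recursion gives both relations of $G$. The germ of
$h_a$ is not the identity.

Identify the two suspensions by a partition of unity. We obtain a Poisson structure with
the same Taylor series along $B$ as the linear model of $\rho_-$. Its holonomy contains a
nontrivial germ tangent to the identity. So its symplectic foliation is not isomorphic to
the linear one, and it is not equivalent to any deformation of the linear model by a
Casimir $2$-cocycle.
\end{example}

\begin{thebibliography}{CM2}

\bibitem[BNS]{BNS} R.~Bieri, W.~D.~Neumann, and R.~Strebel,
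\textit{A geometric invariant of discrete groups},
Invent. Math., \textbf{90} (1987), 451--477.

\bibitem[BR]{BR} R.~Bieri and B.~Renz,
\textit{Valuations on free resolutions and higher geometric invariants of groups},
Comment. Math. Helv., \textbf{63} (1988), 464--497.

\bibitem[Br]{Br} O.~Brahic,
\textit{Normal forms of Poisson structures near a symplectic leaf},
arXiv:math/0403136.

\bibitem[Co]{Co} J.~Conn,
\textit{Normal forms for smooth Poisson structures},
Ann. Math., \textbf{121} (1985), 565--593.

\bibitem[CM$_1$]{CM1} M.~Crainic and I.~M\u{a}rcu\c{t},
\textit{A normal form theorem around symplectic leaves},
J. Differential Geom., \textbf{92} (2012), 417--461.

\bibitem[CM$_2$]{CM2} M.~Crainic and I.~M\u{a}rcu\c{t},
\textit{Reeb--Thurston stability for symplectic foliations},
Math. Ann., \textbf{363} (2015), 217--235.

\bibitem[DW]{DW} B.~L.~Davis and A.~Wade,
\textit{Nonlinearizability of certain Poisson structures near a symplectic leaf},
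arXiv:math/0406611.

\bibitem[De]{De} T.~Delzant,
\textit{L'invariant de Bieri--Neumann--Strebel des groupes fondamentaux des
vari\'et\'es k\"ahl\'eriennes},
Math. Ann., \textbf{348} (2010), 119--125.

\bibitem[FGS]{FGS} M.~Farber, R.~Geoghegan, and D.~Sch\"utz,
\textit{Closed $1$-forms in topology and geometric group theory},
Russian Math. Surveys, \textbf{65} (2010), 143--172.

\bibitem[Fe]{Fe} R.~L.~Fernandes,
\textit{Connections in Poisson geometry I: holonomy and invariants},
J. Differential Geom., \textbf{54} (2000), 303--365.

\bibitem[Gh]{Gh} \'E.~Ghys,
\textit{Sur les groupes engendr\'es par des diff\'eomorphismes proches de l'identit\'e},
Bol. Soc. Brasil. Mat., \textbf{24} (1993), 137--178.

\bibitem[GG]{GG} V.~L.~Ginzburg and A.~Golubev,
\textit{Holonomy on Poisson manifolds and the modular class},
Israel J. Math., \textbf{122} (2001), 221--242.

\bibitem[Go]{Go} R.~E.~Gompf,
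\textit{A new construction of symplectic manifolds},
Ann. Math., \textbf{142} (1995), 527--595.

\bibitem[Ma$_1$]{Ma1} I.~M\u{a}rcu\c{t},
\textit{Formal equivalence of Poisson structures around Poisson submanifolds},
Pacific J. Math., \textbf{255} (2012), 439--461.

\bibitem[Ma$_2$]{Ma2} I.~M\u{a}rcu\c{t},
\textit{Rigidity around Poisson submanifolds},
Acta Math., \textbf{213} (2014), 137--198.

\bibitem[Si]{Si} J.-C.~Sikorav,
\textit{Homologie de Novikov associ\'ee \`a une classe de cohomologie r\'eelle de
degr\'e un}, Th\`ese d'\'Etat, Orsay, 1987.

\bibitem[St]{St} S.~Sternberg,
\textit{Local contractions and a theorem of Poincar\'e},
Amer. J. Math., \textbf{79} (1957), 809--824.

\bibitem[Vo$_1$]{Vo1} Yu.~Vorobjev,
\textit{Coupling tensors and Poisson geometry near a single symplectic leaf},
Banach Center Publ., \textbf{54} (2001), 249--274.

\bibitem[Vo$_2$]{Vo2} Yu.~Vorobjev,
\textit{Poisson equivalence over a symplectic leaf},
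arXiv:math/0503628.

\bibitem[We]{We} A.~Weinstein,
\textit{The local structure of Poisson manifolds},
J. Differential Geom., \textbf{18} (1983), 523--557.

\end{thebibliography}
\end{document}
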